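# The Least Entropy Generated in a Quantum Squeeze

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the entropy generated when $N$ bosonic modes undergo an arbitrary Bogoliubov transformation and their final phases are averaged over. We prove that $\Delta S\ge\sum_j\ln\cosh r_j$, where the $r_j$ are the squeeze parameters. The right-hand side is minus the logarithm of the vacuum persistence probability, and no larger function of that probability will do. The inequality holds for every classical distribution with a random overall phase, and for every quantum mixture of number states without population inversion, thermal states included. When the modes are squeezed in pairs, it holds for every quantum state commuting with the total particle number. For such states under a general transformation we obtain a bound which is at least half as large and has the same leading behavior for weak and for strong squeezing. Consequences for tunneling and for the initial entropy of the universe are briefly discussed.

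---

Any account of the entropy of the present universe has to explain both why it was initially so small [1] and how it came to grow. Particle creation by a changing geometry is a natural source of this growth [2]. Since the evolution is unitary, entropy appears only after some information has been discarded. Brandenberger, Mukhanov and Prokopec [3] discarded the squeeze angles, Gasperini and Giovannini [4] retained only the amplified quadrature, and both found about $2r$ per pair of modes when the squeeze parameter $r$ is large.

Feinstein and Pérez Sebastián [5] sought an expression valid for all $r$. They averaged the variances of a squeezed coherent state over the squeeze angle, took the entropy of the Gaussian with those variances, and obtained

$$\Delta S=\ln\cosh 2r, \tag{1}$$

which they applied to tunneling and to the birth of the universe.

The entropy generated depends, however, on the initial state. Keski-Vakkuri [6] found that particles present initially can attenuate it, and he left the thermal case open. Kruczenski, Oxman and Zaldarriaga [7] showed that the leading term $2r$ survives for a large class of fixed initial states as $r\to\infty$. For arbitrary mixtures of number states one has the general inequality $\Delta S\ge0$ [8]. Much more is known when some of the modes are discarded: the least entropy gain of broad classes of Gaussian channels [9], and the asymptotic growth rate of entanglement for arbitrary initial states [10]. Those results do not cover an average over phases, which keeps every mode and is not a Gaussian operation.

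In this paper we determine how much entropy this average must produce. We allow non-Gaussian, correlated initial states and any mixing among the modes, as occurs in an inhomogeneous background. The answer is fixed by the probability that the vacuum remains a vacuum. We are not aware of an earlier positive bound that is uniform in the initial state, even for one pair of modes.

Let $z\in\mathbb C^N$ be the classical amplitudes of the modes, $a_j$ their annihilation operators, and $\hat n=\sum_j a_j^\dagger a_j$. A homogeneous quadratic Hamiltonian, with any time dependence, generates a Bogoliubov transformation $g$,

$$gz=\alpha z+\beta\bar z,\qquad U_g^\dagger\, a\,U_g=\alpha a+\beta a^\dagger, \tag{2}$$

where $\alpha\alpha^\dagger-\beta\beta^\dagger=1$ and $\alpha\beta^T$ is symmetric. Up to unitary mixings of the modes before and after, $g$ is a product of $N$ single-mode squeezes with parameters $r_j$ [11]. Hence

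$$\Gamma(g)\equiv|\det\alpha|=\prod_{j=1}^N\cosh r_j=|\langle0|U_g|0\rangle|^{-2}. \tag{3}$$

This quantity is unchanged by such mixings and by $g\to g^{-1}$.

We write $k$ for the phase rotation $z\mapsto Dz$, with $D={\rm diag}(e^{i\theta_1},\dots,e^{i\theta_N})$. The symbol $\int dk$ denotes the normalized average over all the $\theta_j$, and $\oint$ the normalized average over a single angle. A classical density $P$ evolves into $P_1(z)=P(g^{-1}z)$, which is coarse grained to $\bar P_1(z)=\int P_1(kz)\,dk$. A density matrix $\rho$ evolves into $\sigma=U_g\rho U_g^\dagger$, which is coarse grained to its diagonal part in the number basis, $\bar\sigma=\int U_k\sigma U_k^\dagger\,dk$. For a mixture of number states of one mode or one pair, this is the average over the squeeze angle. The entropy generated is

$$\Delta S=S(\bar P_1)-S(P)=S(P_1\|\bar P_1),\qquad\text{or}\qquad \Delta S=S(\bar\sigma)-S(\rho)=S(\sigma\|\bar\sigma). \tag{4}$$

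Here $S$ is the Gibbs or the von Neumann entropy, and $S(\cdot\|\cdot)$ is the relative entropy. All states are assumed to have finite entropy and finite mean particle number. Some randomness of the initial phases is indispensable, since an initial state may otherwise be prepared so that $\sigma=\bar\sigma$.

Our first task is to find how $\Gamma$ behaves when a random rotation separates two transformations $g$ and $h$. The $\alpha$ matrix of $gkh$ is $\alpha_gD\alpha_h+\beta_g\bar D\bar\beta_h$, so that

$$\Gamma(gkh)=\Gamma(g)\,\Gamma(h)\,\big|\det(1-Z^\dagger DWD)\big|,\qquad Z=-\alpha_g^{-1}\beta_g,\quad W=\beta_h\bar\alpha_h^{-1}. \tag{5}$$

Both $Z$ and $W$ are symmetric matrices of norm less than one, and $\det(1-Z^\dagger Z)=\Gamma(g)^{-2}$. The entry $Z_{ij}$ measures the coupling of the pair $(i,j)$ to the vacuum. If only the overall phase is rotated, the mean value property of harmonic functions gives

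$$\oint\ln\Gamma(g\,e^{i\phi}h)=\ln\Gamma(g)+\ln\Gamma(h). \tag{6}$$

This is the identity behind the Herman–Avila–Bochi formula for Lyapunov exponents [12].

We also need an estimate in the opposite direction, which uses all $N$ phases. We claim that there are numbers $0\le t_j<1$, depending only on $Z$, such that for every $s>0$

$$\int|\det(1-Z^\dagger DWD)|^{-s}dk\le\prod_{j=1}^N\oint|1-t_je^{i\phi}|^{-2s},\qquad \prod_{j=1}^N(1-t_j^2)=\frac1{\Gamma(g)}. \tag{7}$$

To prove this we remove the modes one at a time. Let $Z_j$ be $Z$ with its first $j$ rows and columns replaced by zeros, so that $Z_0=Z$ and $Z_N=0$. Allow the entries $d_j$ of $D$ to range over the closed unit disc, put $Y=DWD$, and define

$$R_j=\frac{\det(1-Z_{j-1}^\dagger Y)}{\det(1-Z_j^\dagger Y)},\qquad (1-t_j^2)^2=\frac{\det(1-Z_{j-1}^\dagger Z_{j-1})}{\det(1-Z_j^\dagger Z_j)}. \tag{8}$$

The product of the $R_j$ is the determinant in (7), and the second relation in (7) follows by telescoping. Each $R_j$ is independent of $d_1,\dots,d_{j-1}$, is a polynomial in $d_j$, and equals one at $d_j=0$.

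For $\|X\|<1$ consider the matrix Möbius map

$$\Phi(X)=(1-Z_jZ_j^\dagger)^{-1/2}(X-Z_j)(1-Z_j^\dagger X)^{-1}(1-Z_j^\dagger Z_j)^{1/2}.$$

Multiplying out gives the classical identity [13]

$$1-\Phi(X)^\dagger\Phi(Y)=(1-Z_j^\dagger Z_j)^{1/2}(1-X^\dagger Z_j)^{-1}(1-X^\dagger Y)(1-Z_j^\dagger Y)^{-1}(1-Z_j^\dagger Z_j)^{1/2}. \tag{9}$$

In particular, $\Phi$ preserves the condition $\|X\|<1$. Now take $X=Z_{j-1}$. Since $Z_j$ is a compression of $X$, we have $\det(1-X^\dagger Z_j)=\det(1-Z_j^\dagger Z_j)$. Taking determinants in (9) therefore gives

$$R_j=\det(1-H),\qquad (1-t_j^2)^2=\det\big(1-\Phi(X)^\dagger\Phi(X)\big),\qquad H=\Phi(X)^\dagger\Phi(Y).$$

This shows that $t_j$ can be chosen in $[0,1)$.

The matrix $X-Z_j$ consists of one row and one column, so $H$ has at most two nonzero eigenvalues, $\lambda_1$ and $\lambda_2$. Bring $H$ to triangular form by a unitary transformation and apply Hadamard's inequality. Using also $HH^\dagger\le\Phi(X)^\dagger\Phi(X)$, we get

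$$(1-|\lambda_1|^2)(1-|\lambda_2|^2)\ge\det(1-HH^\dagger)\ge(1-t_j^2)^2. \tag{10}$$

Write $1-\lambda_i=u_ie^{i\eta_i}$ with $u_i>0$ and $|\eta_i|<\pi/2$, so that $1-|\lambda_i|^2=u_i(2\cos\eta_i-u_i)$. The principal square root of $R_j$ is $q=\sqrt{u_1u_2}\,e^{i(\eta_1+\eta_2)/2}$. Concavity of the cosine and the inequality between the arithmetic and geometric means give

$$\begin{aligned}1-|1-q|^2&=\sqrt{u_1u_2}\,\Big(2\cos\frac{\eta_1+\eta_2}2-\sqrt{u_1u_2}\Big)\\&\ge\frac{\sqrt{u_1u_2}}2\sum_{i=1}^2(2\cos\eta_i-u_i)\ \ge\ \prod_{i=1}^2(1-|\lambda_i|^2)^{1/2}\ \ge\ 1-t_j^2.\end{aligned} \tag{11}$$

Thus $q=1-t_j\,\omega(d_j)$, where $\omega$ is analytic, $|\omega|\le1$ and $\omega(0)=0$. Littlewood's subordination theorem [14] states that composition with such an $\omega$ cannot increase the mean of a subharmonic function over the unit circle. The mean of $|R_j|^{-s}=|q|^{-2s}$ over $\theta_j$ is therefore at most $\oint|1-t_je^{i\phi}|^{-2s}$. Integrating over $\theta_1,\theta_2,\dots$ in this order proves (7).

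For $s=1$ the $j$th factor in (7) is $(1-t_j^2)^{-1}$. Together with (5), this gives

$$\int\frac{\Gamma(h)}{\Gamma(gkh)}\,dk\le1\qquad\text{for all } g,h. \tag{12}$$

We now apply (6) and (12) to a classical density with a random overall phase, $P(e^{i\phi}z)=P(z)$. The idea is to compare $P$ with mixtures of squeezed Gaussians, each weighted by its own $\Gamma$. Let $\nu$ be a nonzero positive measure on the Bogoliubov group, with compact support and total mass at most one, and set

$$\gamma_h(z)=e^{-|h^{-1}z|^2},\qquad F_\nu=\int\Gamma(h)\,\gamma_h\,d\nu(h),\qquad V(P)=\sup_\nu\int P\ln F_\nu\,dz. \tag{13}$$

Since $F_\nu$ lies between two Gaussians, each integral under the supremum is finite. A Gaussian integration gives

$$\int\gamma_1\gamma_h\,dz=\frac{(\pi/2)^N}{\Gamma(h)}, \tag{14}$$

so $\int\gamma_1F_\nu\,dz\le(\pi/2)^N$. Jensen's inequality, in the form $\int P\ln(\gamma_1F_\nu/P)\le\ln\int\gamma_1F_\nu$, then shows that

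$$V(P)\le N\ln(\pi/2)+\int P|z|^2dz-S(P)<\infty.$$

We shall estimate the change of $V$ in the squeeze from both sides. Take any $F=F_\nu$ and let $\bar F$ be its phase average. Jensen's inequality gives

$$\int P_1\ln\frac{F\bar P_1}{\bar FP_1}\le\ln\int\frac{F\bar P_1}{\bar F}=0,\qquad\text{that is,}\qquad\int P_1\ln F\le\int P_1\ln\bar F+\Delta S.$$

Moreover,

$$\bar F(gz)=\iint\Gamma(h)\,\gamma_{g^{-1}kh}(z)\,dk\,d\nu(h)=F_{\nu'}(z),$$

where $\nu'$ is the image of the measure $\Gamma(h)\,\Gamma(g^{-1}kh)^{-1}\,dk\,d\nu(h)$ under $(k,h)\mapsto g^{-1}kh$. By (12), applied to $g^{-1}$, the mass of $\nu'$ is at most one. Hence $\int P_1\ln\bar F=\int P\ln F_{\nu'}\le V(P)$, and

$$V(P_1)\le V(P)+\Delta S. \tag{15}$$

For the other side, note that averaging $\nu$ over $h\to e^{i\phi}h$ cannot lower $\int P\ln F_\nu$, because $P$ is invariant and the logarithm is concave. We may thus take $\nu$ invariant. Let $g\nu$ be its image under $h\mapsto gh$, and introduce the probability measure $\mu_z(dh)=\Gamma(h)\gamma_h(z)\,d\nu(h)/F_\nu(z)$. Then

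$$\ln\frac{F_{g\nu}(gz)}{F_\nu(z)}=\ln\int\frac{\Gamma(gh)}{\Gamma(h)}\,\mu_z(dh)\ge\int\ln\frac{\Gamma(gh)}{\Gamma(h)}\,\mu_z(dh).$$

Average this with $P(z)$. The resulting distribution of $h$ is invariant under $h\to e^{i\phi}h$, so by (6) the right-hand side becomes $\ln\Gamma(g)$. Consequently

$$V(P_1)\ge V(P)+\ln\Gamma(g). \tag{16}$$

As $V(P)$ is finite, it cancels between (15) and (16), leaving

$$\boxed{\;\Delta S\ \ge\ \ln\Gamma(g)=\sum_{j=1}^N\ln\cosh r_j=-\ln|\langle0|U_g|0\rangle|^2\;} \tag{17}$$

Inequality (17) is the main result. So far it has been established for every Bogoliubov transformation and every classical density with a random overall phase. If the vacuum amplitude is written as $e^{iW_{\rm eff}}$, it reads $\Delta S\ge2\,{\rm Im}\,W_{\rm eff}$.

We next carry it over to the von Neumann entropy. Let $\rho=\sum_np_n|n\rangle\langle n|$, with $n=(n_1,\dots,n_N)$ and $|n|=\sum_jn_j$, and let $e_j$ denote one particle in mode $j$. We say that there is *no population inversion* if

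$$p_{n+e_i+e_j}\le p_n\qquad\text{for all } n \text{ and all } i,j \text{ with } Z_{ij}\ne0. \tag{18}$$

This holds, whatever $g$ is, for the vacuum, for thermal states with a separate temperature in each mode, for any distribution that decreases with the energy $\sum_j\omega_jn_j$, and for mixtures of these.

Keep the definition of $F_\nu$ in (13), but take $\gamma_h=U_he^{-\hat n}U_h^\dagger$ and $V(\rho)=\sup_\nu{\rm Tr}\,\rho\ln F_\nu$. The Wigner function of $e^{-\hat n}$ is an isotropic Gaussian, so (14) becomes ${\rm Tr}\,\gamma_1\gamma_h=c_N/\Gamma(h)$ with a constant $c_N$. Since $|n\rangle\langle n|\le e^{|n|}\gamma_1$, we have

$$\langle n|\gamma_h|n\rangle\le\frac{c_Ne^{|n|}}{\Gamma(h)},\qquad|\langle n|U_h|n\rangle|^2\le\frac{c_Ne^{2|n|}}{\Gamma(h)}. \tag{19}$$

The first of these, with $\langle n|\ln F|n\rangle\le\ln\langle n|F|n\rangle$, gives $V(\rho)\le\ln c_N+{\rm Tr}\rho\hat n$. Taking $\nu$ concentrated at the identity gives $V(\rho)\ge-{\rm Tr}\rho\hat n$. So $V(\rho)$ is finite.

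Monotonicity of relative entropy [15], $S(\sigma\|F)\ge S(\bar\sigma\|\bar F)$, is the statement ${\rm Tr}\,\sigma\ln F\le{\rm Tr}\,\sigma\ln\bar F+\Delta S$. We have $U_g^\dagger\bar FU_g=F_{\nu'}$ with the same $\nu'$ as before. Hence (15) holds for density matrices as well.

The proof of (16) has to be changed, because the $\gamma_h$ do not commute. We replace Jensen's inequality by a triangular factorization, in the manner of Szegő's theorem on Toeplitz determinants. Averaging $\nu$ over $h\to kh$ replaces $F_\nu$ by its diagonal part and cannot lower ${\rm Tr}\rho\ln F_\nu$. Assume this done, and let $f_n=\langle n|F_\nu|n\rangle>0$. By (5),

$$F'\equiv U_g^\dagger F_{g\nu}U_g=\Gamma(g)\int\Gamma(h)\,d\nu(h)\int|Q_h(k)|^2\,U_k\gamma_hU_k^\dagger\,dk, \tag{20}$$

where

$$Q_h(k)=\exp\Big[-\sum_{l\ge1}\frac{{\rm tr}\,(DZ^\dagger DW)^l}{2l}\Big]=\sum_{m\in\mathcal K}b_m(h)\,e^{im\cdot\theta},\qquad b_0=1.$$

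Here $\mathcal K$ consists of zero and all finite sums of vectors $e_i+e_j$ with $Z_{ij}\neq0$.

Take a vector $\psi=\sum_n\psi_n|n\rangle$. Parseval's identity for the function $\overline{Q_h(k)}\,\gamma_h^{1/2}U_k^\dagger\psi$ gives

$$\langle\psi|F'|\psi\rangle=\Gamma(g)\sum_n\int\Big\|\sum_{m\in\mathcal K,\ m\le n}\overline{b_m(h)}\,\psi_{n-m}\,\gamma_h^{1/2}|n-m\rangle\Big\|^2\,\Gamma(h)\,d\nu(h). \tag{21}$$

In the $n$th term apply the Cauchy–Schwarz inequality against the function $h\mapsto\gamma_h^{1/2}|n\rangle$, whose squared norm for the measure $\Gamma\,d\nu$ is $f_n$. We obtain

$$\langle\psi|F'|\psi\rangle\ge\sum_n|(L\psi)_n|^2,\qquad L_{nn}=\sqrt{\Gamma(g)f_n},\qquad L_{nn'}=0\ \text{ unless }\ n-n'\in\mathcal K.$$

Consider now a level set $A=\{n:p_n>y\}$ with $y>0$. It is finite, and by (18) it contains every $n-m\ge0$ with $n\in A$ and $m\in\mathcal K$. The rows of $L$ labelled by $A$ therefore involve only columns in $A$. They form a matrix $L_A$ which is triangular when the states are ordered by $|n|$, and $F'\ge L_A^\dagger L_A\oplus0$. Add $\epsilon>0$ to both sides, use operator monotonicity of the logarithm, take the trace over $A$ and let $\epsilon\to0$. The result is

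$$\sum_{n\in A}\langle n|\ln F'|n\rangle\ge\ln\det L_A^\dagger L_A=\sum_{n\in A}\ln\big(\Gamma(g)f_n\big). \tag{22}$$

All the terms are bounded above, so we may integrate over $y$. This gives

$${\rm Tr}\,\sigma\ln F_{g\nu}={\rm Tr}\,\rho\ln F'\ge\ln\Gamma(g)+{\rm Tr}\,\rho\ln F_\nu,$$

which yields (16). Thus (17) holds for the von Neumann entropy, for every $g$ and every mixture of number states obeying (18).

In a spatially homogeneous background the modes are squeezed in pairs of opposite momenta, and condition (18) can then be dropped. Let $\rho$ be any state commuting with $\hat n$, possibly entangled across the pairs. Phase rotations before or after the squeeze affect neither this assumption nor the bound, so on each pair we may take

$$U^\dagger aU=a\cosh r+b^\dagger\sinh r,\qquad U^\dagger bU=b\cosh r+a^\dagger\sinh r.$$

The difference $n_b-n_a$ is conserved. On the sectors with $n_b\ge n_a$ define

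$$E\,|n_a,n_b\rangle=\sqrt{n_a/n_b}\;|n_a-1,n_b-1\rangle,\qquad E\,|0,n_b\rangle=0,$$

and on the other sectors exchange $a$ and $b$. This contraction generalizes the Susskind–Glogower phase operator [16].

For $n_b\ge n_a$ we have $b^\dagger E=a$ on the domain of $\hat n^{1/2}$, which $U$ and $E$ preserve. Conjugating this relation by $U$, and then substituting $a=b^\dagger E$, gives

$$b^\dagger(\cosh r+E\sinh r)\,U^\dagger EU=b^\dagger(E\cosh r+\sinh r).$$

Since $b^\dagger$ is injective, and the other sectors are treated in the same way,

$$U^\dagger EU=(1+tE)^{-1}(E+t),\qquad t=\tanh r. \tag{23}$$

By the dilation theorem of Sz.-Nagy [17], a contraction $E$ determines a unique positive operator valued measure $\Pi$ on the unit circle such that $\int f(\xi)\,\Pi(d\xi)=f(E)$ for all $f$ analytic on the closed disc. By uniqueness, the squeeze transforms the outcome of this measurement by $\xi\mapsto(\xi+t)/(1+t\xi)$, and a phase rotation multiplies it by $e^{i(\theta_a+\theta_b)}$.

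Perform the measurement on every pair. In $\rho$ each outcome is uniform, so in $\sigma$ it has the Poisson density $(1-t^2)/|\xi-t|^2$. The relative entropy of this density with respect to the uniform one is $-\ln(1-t^2)=2\ln\cosh r$, the Furstenberg entropy of the circle [18]. In $\bar\sigma$ the outcomes are uniform and independent. Relative entropy cannot increase under a measurement, and with respect to a product distribution it is at least the sum of its marginal values. Therefore

$$\Delta S\ge\sum_{\rm pairs}2\ln\cosh r. \tag{24}$$

This is again (17), since a pair contributes two equal squeeze parameters to (3).

Pairs also show that (17) is optimal. For one pair take

$$\rho=\sum_{n\ge0}p_n\,|n,n\rangle\langle n,n|,\qquad p_n\propto\frac{e^{-\epsilon n}}{n+1},$$

which satisfies (18). Let $m$ be the final number of pairs. Positivity of $S(\bar\sigma\|\rho)$ gives

$$\Delta S\le\Big\langle\ln\frac{m+1}{n+1}\Big\rangle+\epsilon\,\langle m-n\rangle. \tag{25}$$

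The variable $2m+1$ is distributed as the operator $(\hat n+1)\cosh2r+(ab+a^\dagger b^\dagger)\sinh2r$ in the state $|n,n\rangle$. Its mean is $(2n+1)\cosh2r$. It follows that the last term of (25) is $O(1/|\ln\epsilon|)$, and that the conditional mean of the logarithm never exceeds $\ln\cosh2r$.

As $n\to\infty$, all moments of $(m+1)/(n+1)$ tend to those of the bounded variable $|\cosh r+e^{i\phi}\sinh r|^2$ with $\phi$ uniform. The mean logarithm of that variable is $2\ln\cosh r$. Bounding $\ln x$ by $\ln(x+\delta)$ and then letting $\delta\to0$, we see that the upper limit of the conditional mean is at most $2\ln\cosh r$. As $\epsilon\to0$ the weight of every finite set of $n$ vanishes. Hence (24) and (25) give $\Delta S\to2\ln\cosh r$.

The classical example is $P\propto e^{-\epsilon J}/(J+1)$, with $J=|z_1|^2$, on the invariant region $0\le|z_2|^2-|z_1|^2\le1$. Here (25) holds with the initial and final values of $J$ in place of $n$ and $m$, and the limit is the same. Taking products, we conclude that $\ln\Gamma$ is the exact infimum of $\Delta S$ for every product of pair squeezes. For any $N\ge2$, no larger function of the vacuum persistence probability can appear in (17).

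There remain the quantum states which commute with $\hat n$ but do not satisfy (18), under a transformation which mixes the modes arbitrarily. For these we use (7) with $s=1/2$. Let $M(x,y)$ be the arithmetic–geometric mean. Gauss's formula [19] reads

$$\oint|1-te^{i\phi}|^{-1}=\frac1{M(1,\sqrt{1-t^2})}.$$

The function $\ln M(1,e^x)$ is convex, because each step of the iteration defining $M$ is convex and increasing in logarithmic variables. With the homogeneity of $M$, equations (5) and (7) then give

$$\int\Gamma(gkh)^{-1/2}dk\le\kappa\,\Gamma(h)^{-1/2},\qquad\kappa=M\big(1,\Gamma(g)^{1/2N}\big)^{-N}. \tag{26}$$

Consider the doubly stochastic matrix $B_{mn}=|\langle m|U_g|n\rangle|^2$ as an operator on $\ell^2$. We estimate its norm from return probabilities, following an idea of Kesten and of Cowling, Haagerup and Howe [20]. The element $[(B^TB)^l]_{nn}$ is the average of $|\langle n|U_h|n\rangle|^2$ over

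$$h=g^{-1}k_{2l}\,g\,k_{2l-1}\cdots g^{-1}k_2\,g\,k_1.$$

Use (19) and $\Gamma^{-1}\le\Gamma^{-1/2}$, and apply (26) to the rotations in turn, starting from the left. This bounds the element by $c_Ne^{2|n|}\kappa^{2l}$ for all $l$. The spectral measure of $B^TB$ in every basis vector is therefore supported in $[0,\kappa^2]$, so $\|B\|\le\kappa$.

For any state $\chi$ put $C(\chi)=S(\chi\|\bar\chi)$, and let $\tau=\bar\chi$ and $\tau'=U_g^\dagger\,\overline{U_g\chi U_g^\dagger}\,U_g$. The Gibbs variational principle and the Golden–Thompson inequality, used as by Frank and Lieb [21], give

$$S(\chi\|\tau)+S(\chi\|\tau')\ge-2\ln{\rm Tr}\,e^{(\ln\tau+\ln\tau')/2}\ge-2\ln{\rm Tr}\sqrt\tau\sqrt{\tau'}.$$

Zero eigenvalues are handled by adding $\epsilon e^{-\hat n}$ to both diagonal matrices and letting $\epsilon\to0$. The last trace is a matrix element of $B$ between two unit vectors. We arrive at an uncertainty relation valid for all states and all $g$:

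$$C(\chi)+C(U_g\chi U_g^\dagger)\ge2N\ln M\big(1,\Gamma(g)^{1/2N}\big). \tag{27}$$

Suppose $\rho$ commutes with $\hat n$. Then $\sigma$ is unchanged by the transformation $g\,e^{i\pi/2}g^{-1}$. Its $\alpha$ matrix is $i(\alpha\alpha^\dagger+\beta\beta^\dagger)$, so its $\Gamma$ is $\prod_j\cosh2r_j$. Applying (27) to this transformation with $\chi=\sigma$, and using $M(1,x)\ge\sqrt x$, we find

$$\Delta S\ge N\ln M\Big(1,\prod_j(\cosh2r_j)^{1/2N}\Big)\ge\frac14\sum_j\ln\cosh2r_j\ge\frac12\ln\Gamma(g). \tag{28}$$

For weak squeezing the first bound behaves as $\frac12\sum_jr_j^2$, just as $\ln\Gamma$ does. For $\Gamma\to\infty$ at fixed $N$, the relation $M(1,x)\sim\pi x/(2\ln4x)$ shows that it equals $\ln\Gamma-O(\ln\ln\Gamma)$. Its ratio to $\ln\Gamma$ thus tends to one in both limits.

For a single mode one can do better. The determinant in (5) is then $1-\bar ZWe^{2i\theta}$, and Gauss's formula gives directly $\int\Gamma(gkh)^{-1}dk\le\Gamma(h)^{-1}/M(1,\cosh r)$. With this in place of (26), the same argument yields

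$$\Delta S\ge\ln M(1,\cosh2r) \tag{29}$$

for every mixture of number states of one mode.

We can now see the status of (1). A Gaussian has the largest entropy for given variances, so (1) is an upper bound on the classical $\Delta S$ of the vacuum Wigner function. Replacing $\cosh2r$ by its arithmetic–geometric mean with one turns it into the lower bound (29), which holds for all mixtures of number states. For a pair, the least entropy that can be generated is exactly $2\ln\cosh r$. This exceeds $2r-2\ln2$, so the $2r$ law of [3, 4, 7] becomes a lower bound valid at every $r$, with a constant independent of the state. In particular, the attenuation found in [6] can never go beyond this value, and thermal states are covered.

Let us apply this to tunneling. In the second quantized description of [5], which follows Grishchuk and Sidorov [22], a barrier acts as a pair squeeze with transmission probability $T^2=1/\cosh^2r$. Equation (24) becomes

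$$\Delta S\ge-2\ln T \tag{30}$$

for a barrier of any height and width, and for every incoming state commuting with the particle number. The estimate $-2\ln T+\ln2$ of [5] was obtained for an opaque barrier and a coherent state. Inequality (30) shows that its leading term is unavoidable, and the example (25) shows that no positive constant can be added to it in general.

In quantum cosmology, the nucleation of a closed universe with vacuum energy density $\rho_v$ is modelled in [5] by a squeeze with $r=\ln2+3/(16G^2\rho_v)$. That identification is semiclassical, and we do not attempt to justify it here. If it is accepted, then (24) and $2\ln\cosh r>2r-2\ln2$ give

$$\Delta S>\frac{3}{8G^2\rho_v}. \tag{31}$$

The right-hand side is the entropy of the de Sitter horizon. Within this model, no choice of a random-phase state before the tunneling lets the universe emerge with a smaller entropy gain.

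One case is left open. For general mode mixing we have proved the quantum form of (17) only under condition (18), and for the other states commuting with $\hat n$ we have the weaker bound (28). The classical result and the result for pairs suggest that (18) is unnecessary, but our proof uses it in (22). In all the cases considered, random initial phases and a decaying vacuum are enough to force an entropy increase of at least half of $-\ln|\langle0|U_g|0\rangle|^2$, however many particles were present at the start.

**References**

[1] R. Penrose, in *General Relativity: An Einstein Centenary Survey*, eds. S. W. Hawking and W. Israel (Cambridge University Press, 1979).

[2] B. L. Hu and D. Pavon, Phys. Lett. B **180**, 329 (1986); B. L. Hu and H. E. Kandrup, Phys. Rev. D **35**, 1776 (1987).

[3] R. Brandenberger, V. Mukhanov and T. Prokopec, Phys. Rev. Lett. **69**, 3606 (1992); T. Prokopec, Class. Quantum Grav. **10**, 2295 (1993).

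[4] M. Gasperini and M. Giovannini, Phys. Lett. B **301**, 334 (1993); Class. Quantum Grav. **10**, L133 (1993).

[5] A. Feinstein and M. A. Pérez Sebastián, *The Origin of the Entropy in the Universe*, arXiv preprint (October 1996).

[6] E. Keski-Vakkuri, arXiv:hep-th/9308070.

[7] M. Kruczenski, L. E. Oxman and M. Zaldarriaga, arXiv:gr-qc/9403024.

[8] A. Polkovnikov, Ann. Phys. **326**, 486 (2011); T. N. Ikeda, N. Sakumichi, A. Polkovnikov and M. Ueda, arXiv:1303.5471.

[9] A. S. Holevo, arXiv:1003.5765; G. De Palma, D. Trevisan and V. Giovannetti, arXiv:1610.09970.

[10] E. Bianchi, L. Hackl and N. Yokomizo, JHEP **03** (2018) 025; G. De Palma and L. Hackl, arXiv:2107.11064.

[11] S. L. Braunstein, Phys. Rev. A **71**, 055801 (2005).

[12] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983); A. Avila and J. Bochi, Israel J. Math. **131**, 125 (2002); C. Sadel, arXiv:1307.8414.

[13] L. K. Hua, *Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains* (American Mathematical Society, 1963).

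[14] P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, 1970), Chapter 1.

[15] G. Lindblad, Commun. Math. Phys. **40**, 147 (1975).

[16] L. Susskind and J. Glogower, Physics **1**, 49 (1964).

[17] B. Sz.-Nagy and C. Foias, *Harmonic Analysis of Operators on Hilbert Space* (North-Holland, 1970).

[18] H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963).

[19] J. M. Borwein and P. B. Borwein, *Pi and the AGM* (Wiley, 1987).

[20] H. Kesten, Trans. Amer. Math. Soc. **92**, 336 (1959); M. Cowling, U. Haagerup and R. Howe, J. Reine Angew. Math. **387**, 97 (1988).

[21] R. L. Frank and E. H. Lieb, Ann. Henri Poincaré **13**, 1711 (2012).

[22] L. P. Grishchuk and Y. V. Sidorov, Phys. Rev. D **42**, 3413 (1990).
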